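\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,proof}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\muW}{\mu\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\hred}{\mathit{red}}
\newcommand{\hblue}{\mathit{blue}}
\newcommand{\lpo}{\mathit{lpo}}
\newcommand{\acc}{\mathit{acc}}
\newcommand{\first}{\mathit{first}}
\newcommand{\fin}{\mathit{fin}}
\newcommand{\nil}{\langle\rangle}
\newcommand{\nxt}{{\bigcirc}}
\newcommand{\imp}{\Rightarrow}
\newcommand{\logequ}{\Leftrightarrow}
\newcommand{\val}[1]{\|#1\|}
\newcommand{\HA}{\mathrm{HA}}
\newcommand{\muHA}{\mu\mathrm{HA}}
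\newcommand{\LS}{\mathrm{LS}}
\newcommand{\TF}{\mathrm{TF}}
\newcommand{\IDacc}{\mathrm{ID}^i_1(\acc)}
\newcommand{\PCA}{\Pi^1_2\text{-}\mathrm{CA}_0}

\title{On the strength of mixed induction and coinduction on streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Classically, nested inductive and coinductive temporal definitions on bit
streams need no alternation and can be eliminated in first-order arithmetic.
We show that constructively they encode all fixed-point definitions of
arithmetic, level by level. Their alternation hierarchy is therefore strict,
even among the definitions of a stream being finitely red, and together with
lawless sequences they have the proof-theoretic strength of $\PCA$. The
predicate ``almost always blue'' of Bezem, Nakata and Uustalu already encodes
accessibility. It has no equivalent in finite-type arithmetic, and the
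existence of its closure ordinal, which they left open, is independent of
the constructive set theory CZF.
\end{abstract}

\section{Introduction}

In classical mathematics, little is gained by nesting induction and
coinduction on a stream of bits. A property built from the color of the head,
the passage to the tail, the connectives, and least and greatest fixed points
is $\omega$-regular. By automata theory it can be rewritten without any
alternation between the two kinds of fixed points \cite{AN,Lange}. It can also
be rewritten in first-order arithmetic, and the theorems needed for this are
provable in $\mathrm{ACA}_0$, a conservative extension of Peano arithmetic
\cite{KMPS}.

Constructively, the notion of finiteness already shows that more is going on.
Bezem, Nakata and Uustalu \cite{BNU} compared six classically equivalent ways
of saying that a stream of red and blue is finitely red. Four of them concern
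us here. Each implies the next.
\begin{enumerate}[(1)]
\item $\F\,(\G\,\hblue)$: the stream is blue from some position on.
\item $\muW$: the stream is \emph{almost always blue}. This is the least fixed
point of the coinductive weak until operator $\W$:
\[
\infer={\W\,X\,(B~s)}{\W\,X\,s}
\qquad
\infer={\W\,X\,(R~s)}{X\,s}
\qquad\qquad
\infer{\muW\,s}{\W\,(\muW)\,s}
\]
Double lines mark coinductive rules and single lines inductive ones. An
equivalent condition is that the red positions form a Noetherian set in the
sense of Coquand and Spiwack \cite{CS}.
\item The red positions are \emph{streamless}: every strictly increasing
sequence of positions contains a blue one.
\item $\neg\G\,(\F\,\hred)$: the stream is not red infinitely often.
\end{enumerate}
By \cite{BNU}, the implication from (2) to (1) amounts to the omniscience
principle LPO, that is, $\forall s.\,\F\,\hred\,s\vee\G\,\hblue\,s$. So does
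the assertion that the iteration of $\W$ closes at $\omega$. That paper asks
whether $\W$ has a constructive closure ordinal, and whether (3) implies (2).
Behind both questions lies a general one: how much does the mixing of
induction and coinduction on streams add to the traditional language of
numbers and functions?

We show that it adds as much as it possibly could. Our main result,
Theorem~\ref{thm:transfer}, translates every fixed-point formula of arithmetic
into a temporal property of a stream computed from a generic stream. Together
with a companion result for $\muW$, it has the following consequences.
\begin{enumerate}[(a)]
\item The alternation hierarchy on streams is constructively strict at every
level. For every depth $d\geq2$ there is a definition of ``finitely red'',
lying between (1) and (4), that needs $d$ nested alternating fixed points
(Theorem~\ref{thm:hierarchy}).
\item Heyting arithmetic $\HA$ with lawless binary sequences is conservative
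over $\HA$. Adding $\muW$ raises its strength to the Bachmann--Howard ordinal.
Adding all positive temporal fixed points raises it to that of $\PCA$
(Theorem~\ref{thm:strength}).
\item CZF with dependent choice (DC) does not prove that $\W$ has a closure
ordinal, or that the almost always blue streams form a set
(Theorem~\ref{thm:closure}).
\item No formula of finite-type arithmetic is provably equivalent to $\muW$,
even in intuitionistic higher-order arithmetic with DC and Markov's Principle
(MP). In particular, (3) does not imply (2) there
(Theorem~\ref{thm:noview} and Corollary~\ref{cor:streamless}).
\end{enumerate}

Here is the idea in informal terms. Suppose that an opponent produces a
stream, and that we are to establish $\F\,\hred\vee\W\,X$. We may inspect
finitely many positions before choosing a disjunct. If a red turns up, we are
done. If not, we have to choose $\W\,X$, and then we owe $X$ after the first
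red, whenever the opponent cares to produce it. Now read the time of the first
red as the choice of a successor in an infinitely branching tree. We have
promised $X$ at \emph{almost all} successors. Thus a formula of linear time
expresses a modality of branching time, and from this modality both number
quantifiers can be recovered.

Section~\ref{sec:views} introduces the temporal and the arithmetical
fixed-point languages. Section~\ref{sec:generic} translates between them.
Section~\ref{sec:analysis} derives (a)--(d). Earlier work is discussed in
Section~\ref{sec:related}, and Section~\ref{sec:conclusion} sums up.

\section{Two languages of fixed points}\label{sec:views}

We write $s_n$ for the letter of a stream $s$ at position $n$, and $s|_n$ for
its suffix at $n$. We fix a primitive recursive coding $\langle\ldots\rangle$
of tuples and a primitive recursive $\pi:\N\to\N$ that takes every value
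infinitely often.

\subsection{Temporal formulas}

\emph{Temporal formulas} over a finite alphabet are given by
\[
\varphi ::= \bot \mid c \mid X \mid \varphi\wedge\varphi \mid
\varphi\vee\varphi \mid \varphi\imp\varphi \mid \nxt\varphi \mid
\mu X.\,\varphi \mid \nu X.\,\varphi .
\]
Here $c$ is a letter, and a bound variable must occur only positively in the
body of its binder. The implication-free formulas form the usual linear-time
$\mu$-calculus. Unless stated otherwise, the alphabet is $\{R,B\}$, with atoms
written $\hred$ and $\hblue$.

Given a stream $s$, a formula denotes a predicate on positions. The atom $c$
holds at $n$ if $s_n=c$, and $\nxt\varphi$ holds at $n$ if $\varphi$ holds at
$n+1$. The connectives act pointwise, and $\mu$ and $\nu$ denote least and
greatest fixed points. We write $\varphi\,s$ if $\varphi$ holds at $0$. This
agrees with the use of predicates on streams in \cite{BNU}, because inverse
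image along $n\mapsto s|_n$ commutes with the basic operations and, having
both adjoints, with both fixed points. We have
\[
\begin{array}{l@{\qquad}l}
\F\,X=\mu Z.\,X\vee\nxt Z, &
\W\,X=\nu Z.\,(\hblue\wedge\nxt Z)\vee(\hred\wedge\nxt X),\\[.5ex]
\G\,X=\nu Z.\,X\wedge\nxt Z, & \muW=\mu X.\,\W\,X .
\end{array}
\]
The operators $\F$, $\G$ and $\W$ have first-order definitions
\cite[Sections 2 and 3.7]{BNU}. At $n$, the first two mean
$\exists l\geq n.\,X(l)$ and $\forall l\geq n.\,X(l)$. Let $\first(n,l)$ say
that $l$ is the first red position from $n$ on. Then
\begin{equation}\label{eq:W}
(\W\,X)(n)\quad\logequ\quad\forall l.\ \first(n,l)\imp X(l+1).
\end{equation}

\subsection{Arithmetical formulas}

The language of \emph{$\mu$-arithmetic} extends first-order arithmetic, with
symbols for all primitive recursive functions, by unary predicate variables
and by the formulas $(\mu Xx.\,\Phi)(t)$ and $(\nu Xx.\,\Phi)(t)$ for $X$
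positive in $\Phi$. If we allow atoms $s_t=c$, the temporal formulas become a
fragment of it. The theory $\muHA$ is $\HA$ in this language, with the axioms
\[
\forall x.\,\Phi(M,x)\imp M(x),\qquad
(\forall x.\,\Phi(A,x)\imp A(x))\imp\forall x.\,M(x)\imp A(x)
\]
for $M=\mu Xx.\,\Phi$ and all formulas $A$, and the dual axioms for $\nu$.
We use the following theorem of M\"ollerfeld \cite{Moellerfeld}, carried over
to intuitionistic logic by Tupailo \cite{Tupailo}; see also \cite{CD}.

\begin{theorem}\label{thm:moellerfeld}
$\muHA$ and $\PCA$ prove the same $\Pi^0_2$ sentences.
\end{theorem}

We shall also need fixed points in theories where they are not primitive. Let
$T$ extend $\HA$ and have induction for all its formulas. By a
\emph{predicate} we mean a formula of $T$, possibly with parameters. We say
that the fixed points of a language \emph{exist} in $T$ if each formula of the
language can be assigned an operation on predicates, with one argument per
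free predicate variable, such that $T$ proves the recursive clauses. The
clauses for $\mu$ and $\nu$ are the axioms above, for all predicates $A$.
Such operations are monotone in their positive arguments. They are unique up
to equivalence, and hence commute with substitution. In particular, if the
fixed points of $\mu$-arithmetic exist in $T$, then $T$ proves all
arithmetical theorems of $\muHA$.

\subsection{Alternation}

We measure alternation by assigning a natural number, its \emph{priority}, to
each binder of a formula, subject to two conditions.
\begin{enumerate}[(i)]
\item A $\nu$ has even priority and a $\mu$ has odd priority. For a binder in
negative position, it is the other way round.
\item If a bound variable $X$ occurs free in a subformula that begins with the
binder of $Y$, then the priority of $X$ is at least that of $Y$.
\end{enumerate}
A formula is in $\A_n$ if the priorities can be chosen from $\{0,\ldots,n\}$,
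and in $\B_n$ if they can be chosen from $\{1,\ldots,n+1\}$. Both classes
contain $\A_{n-1}\cup\B_{n-1}$.

Classically, pushing negations to the atoms preserves these classes. By the
vectorial normal form \cite{AN} and pairing, their members in $\mu$-arithmetic
are classically equivalent to the formulas with $n+1$ nested alternating
binders, the innermost being $\nu$ for $\A_n$ and $\mu$ for $\B_n$. The
hierarchy theorem of Lubarsky \cite{Lubarsky} and Bradfield \cite{Bradfield}
thus reads as follows.

\begin{theorem}\label{thm:bradfield}
Classically, for every $n$, some subset of $\N$ is defined by an
implication-free formula of $\mu$-arithmetic in $\A_n$, and by no formula in
$\B_n$.
\end{theorem}

\subsection{Almost all successors}

A \emph{step function} is a partial function $f$ from $\N\times\N$ to $\N$
obtained by restricting a primitive recursive function to a primitive
recursive domain. For a predicate $Y$ on $\N$, put
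\[
([f]Y)(v)\quad\logequ\quad
\exists k.\,\forall i\geq k.\ f(v,i)\text{ defined}\imp Y(f(v,i)).
\]
\emph{Modal formulas} are built from $\bot$ and predicate variables by
$\wedge$, $\vee$, $\imp$, the operators $[f]$, and the binders $\mu$ and
$\nu$. They denote predicates on $\N$.

Nothing is lost by restricting $\mu$-arithmetic to modal formulas.

\begin{lemma}\label{lem:modal}
If the fixed points of modal formulas exist in $T$, then so do those of
$\mu$-arithmetic. Each formula of $\mu$-arithmetic is then equivalent to a
modal formula, evaluated at the tuple of its free number variables. If the
former is implication-free and in $\A_n$, then so is the latter.
\end{lemma}

\begin{proof}
First we remove number parameters from fixed points, working from the outside
in. If $X$ is bound in the scope of the number variables $\vec y$, we let it
range over predicates of $\langle x,\vec y\,\rangle$ and replace $X(t)$ by
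$X\langle t,\vec y\,\rangle$. The new operator acts on each $\vec y$-section
separately, so the sections of its fixed point are the original fixed points.
Indeed, induction for $A$ on the section at $\vec y_0$ follows from induction
for $\vec y=\vec y_0\imp A(x)$. Coinduction follows likewise, using
$\vec y=\vec y_0\wedge A(x)$.

Next we regard every subformula as a predicate of the tuple $v$ of number
variables in scope. For primitive recursive $t$, write $[t]$ for $[f]$ with
$f(v,i)=t(v)$. Then $X(t(v))$ is $[t]X$, and the application of a fixed point
to a term is treated in the same way. An equation $P$ is $[f]\bot$, where
$f(v,i)$ is defined just when $P(v)$ fails. The formula $\forall x.\,\Phi$ is
$[f]\Phi$, where $f(v,i)$ is $v$ extended by $\pi(i)$.

For $\exists x.\,\Phi$, let $P\langle v,i\rangle$ mean $i>0$. For $i>0$, let
$t\langle v,i\rangle$ be $v$ extended by $i-1$, and let
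$t'\langle v,i\rangle=\langle v,i-1\rangle$. By induction on $i$, the formula
\[
E=\nu Z.\ P\wedge([t]\Phi\vee[t']Z)
\]
holds at $\langle v,i\rangle$ if and only if $\exists x<i.\,\Phi$ holds at
$v$. Hence $\exists x.\,\Phi$ is $[f]E$, where $f(v,i)=\langle v,i\rangle$.

No implications have been introduced. The only new binders are those of the
formulas $E$, and in an implication-free formula they can have priority $0$.
\end{proof}

\section{Fixed points on a generic stream}\label{sec:generic}

The arguments of this section are constructive. They can be carried out in
any theory $T$ as above.

\subsection{Truth values}

We recall Beth semantics over the binary tree, also known as forcing over
formal Cantor space \cite{TvD,BM}. The letters $p,q,r$ range over finite words
in $R$ and $B$, and $p\sqsubseteq q$ means that $q$ extends $p$. We write
$p2^k$ for the set of extensions of $p$ by $k$ letters. An \emph{open} is a
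predicate $I$ on words with
\[
I(p)\quad\logequ\quad I(pR)\wedge I(pB).
\]
Opens are ordered by inclusion, written $\leq$. The empty predicate is the
least open, and meets are computed pointwise. Implications and joins are given
by
\[
\begin{array}{rcl}
(I\imp J)(p)&\logequ&\forall q\sqsupseteq p.\ I(q)\imp J(q),\\[.5ex]
(\bigvee_x I_x)(p)&\logequ&\exists k.\,\forall q\in p2^k.\,\exists x.\ I_x(q).
\end{array}
\]
A formula $A$ receives an open $\val A$ as its value, number quantifiers being
interpreted by meets and joins. We say that $p$ \emph{forces} $A$ if
$\val A(p)$. We write $\Vdash A$ if the empty word $\nil$ forces $A$.

The words are the initial segments of a \emph{generic stream} $g$. A
\emph{transducer} is a primitive recursive map $\tau$ from non-empty words to
letters, possibly depending on a number parameter. It produces the stream
$s_n=\tau(g_0\ldots g_n)$. Thus $p$ forces $s_n=c$ if and only if $\tau(q)=c$
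for all $q$ of length $n+1$ that are comparable with $p$. All streams in this
section are produced by transducers.

A predicate on positions is now a sequence $a=(a_n)$ of opens, and temporal
formulas denote operations on such sequences. Here $\mu$ and $\nu$ mean the
least prefixed and greatest postfixed sequences of opens. As before, we may
ask whether these exist in $T$. The operations of $\F$, $\G$ and $\W$ always
do. By~\eqref{eq:W},
\begin{equation}\label{eq:Wforce}
(\W a)_n(p)\quad\logequ\quad
\forall l.\,\forall q\sqsupseteq p.\ \val{\first(n,l)}(q)\imp a_{l+1}(q).
\end{equation}

Forcing a formula takes no more fixed points than stating it.

\begin{lemma}\label{lem:upper}
Let $\Psi$ be a formula of $\mu$-arithmetic, possibly with atoms $s_t=c$. In
$\muHA$, the value $\val\Psi$ exists and is defined by a formula with the same
binders, polarities and dependencies between bound variables as $\Psi$. The
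fixed-point axioms are forced.
\end{lemma}

\begin{proof}
The clauses for connectives and quantifiers are first-order and preserve
polarity. We let a predicate variable $X$ range over arbitrary predicates of a
number and a word, and we interpret $X(t)$ by the open that $X$ generates:
\[
\val{X(t)}(p)\quad\logequ\quad
\exists k.\,\forall q\in p2^k.\,\exists r\sqsubseteq q.\ X\langle t,r\rangle .
\]
The body of a binder then defines a positive operator $G$ on all predicates.
Its values are sequences of opens, and on such sequences it is the intended
operator. So its least and greatest fixed points are the required ones.

The induction axiom must also hold below each word $p$. Let $I$ be the open of
extensions of $p$. Our operations are \emph{local}: arguments that agree on
$I$ give values that agree on $I$. Hence $I\wedge Ga\leq a$ implies
$G(I\imp a)\leq(I\imp a)$, and therefore $I\wedge\mu G\leq a$. For
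coinduction use $I\wedge a$ instead. Locality is proved by induction on
formulas. It is clear for the first-order clauses, and it passes from a body
to its fixed points by the two principles just derived.
\end{proof}

\subsection{Almost always blue and accessibility}\label{sec:acc}

Let $\succ$ be a primitive recursive relation on $\N$. A predicate $Y$ is
\emph{progressive} if $Y(w)$ follows from $\forall w'.\,w\succ w'\imp Y(w')$.
Accessibility, $\acc_\succ$, is the least progressive predicate.

For each $v$ we let the generic stream steer a descent from $v$. The
\emph{state} $h_v(p)$ is defined by $h_v(\nil)=v$, $h_v(pB)=h_v(p)$ and
\[
h_v(pR)=\begin{cases}
\pi(|p|)&\text{if }h_v(p)\succ\pi(|p|),\\
h_v(p)&\text{otherwise.}
\end{cases}
\]
The transducer outputs $R$ on $pR$ in the first case, and $B$ on all other
words. Call the resulting stream $s^v$.

Sequences closed under $\W$ on this stream give progressive predicates, and
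conversely.

\begin{lemma}\label{lem:acc}
Evaluate $\W$ on $s^v$.
\begin{enumerate}[(1)]
\item If $\W a\leq a$, then the predicate
$Y(w)\logequ\forall p.\,h_v(p)=w\imp a_{|p|}(p)$ is progressive.
\item If $Y$ is progressive, then
$U(p)\logequ\forall q\sqsupseteq p.\,Y(h_v(q))$ is an open, and the constant
sequence $U$ satisfies $\W U\leq U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): Suppose that $Y(w')$ whenever $w\succ w'$. Let $h_v(p)=w$ and $n=|p|$. It
suffices to prove $(\W a)_n(p)$. Let $q\sqsupseteq p$ force $\first(n,l)$.
Then $|q|>l$, since a blue input gives a blue output. Let $r$ be the prefix of
$q$ of length $l+1$. The state does not change while the output is blue, so
$w\succ h_v(r)$. Therefore $a_{l+1}(r)$, and so $a_{l+1}(q)$.

(2): $U$ is an open because $h_v(p)=h_v(pB)$. Suppose $(\W U)_n(p)$ and
$q\sqsupseteq p$. We have to prove $Y(h_v(q))$. Appending blues, we may assume
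$|q|\geq n$.

The case that the output along $q$ has a red at some position $\geq n$: Then
$q$ forces $\first(n,l)$ for some $l$. Hence $U(q)$ by \eqref{eq:Wforce}, and
so $Y(h_v(q))$.

The case that it has none: Let $h_v(q)\succ w$. Choose $l\geq|q|$ with
$\pi(l)=w$, and put $r=qB^{l-|q|}R$. Then $r$ forces $\first(n,l)$ and
$h_v(r)=w$. Hence $U(r)$, and so $Y(w)$. As $Y$ is progressive, we obtain
$Y(h_v(q))$.
\end{proof}

\begin{corollary}\label{cor:acc}
If the value of $\muW$ exists on the streams $s^v$, with $v$ as a parameter,
then $\acc_\succ$ exists, and $\acc_\succ(v)$ holds if and only if
$\Vdash\muW\,s^v$.
\end{corollary}

\begin{proof}
Let $A(v)$ mean $\Vdash\muW\,s^v$. By Lemma~\ref{lem:acc}(2), $A$ is contained
in every progressive predicate. Let $Y_v$ be the predicate obtained from the
value of $\muW$ on $s^v$ by Lemma~\ref{lem:acc}(1). The intersection of all
$Y_v$ is progressive, and it is contained in $A$, since $Y_v(v)$ implies
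$A(v)$. So it equals $A$.
\end{proof}

\subsection{Shades of red}\label{sec:shades}

We turn to arbitrary fixed points. Fix a modal formula, and let
$f_1,\ldots,f_m$ be its step functions. For the moment we allow red to come in
\emph{shades} $0,\ldots,m$. The alphabet is then $\{B,0,\ldots,m\}$, and
$\hred$ stands for the disjunction of the shades.

For $l=(m+1)i+j$ with $0\leq j\leq m$, define
\[
(t(w,l),\,d(w,l))=\begin{cases}
(j,\,f_j(w,i))&\text{if $j\geq1$ and $f_j(w,i)$ is defined,}\\
(0,\,i)&\text{otherwise.}
\end{cases}
\]
We now let the state be given by
\[
h_v(\nil)=v,\qquad h_v(pB)=h_v(p),\qquad h_v(pR)=d(h_v(p),|p|).
\]
The transducer outputs $B$ on $pB$ and the shade $t(h_v(p),|p|)$ on $pR$. Call
the resulting stream $\sigma^v$. It is red exactly where $g$ is red. The map
$h_v$ is surjective, since $h_v(B^{(m+1)w}R)=w$.

We need an instance of LPO and a weak until operator for each shade:
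\[
\lpo=\F\,\hred\vee\G\,\hblue,\qquad
\W_jX=\nu Z.\ (\hblue\wedge\nxt Z)\vee(j\wedge\nxt X)\vee
\textstyle\bigvee_{j'\neq j}j' .
\]
As in \eqref{eq:W}, $\W_jX$ holds at $n$ if and only if
$\forall l.\ \first(n,l)\wedge s_l=j\imp X(l+1)$. The translation of modal
formulas into temporal formulas is defined by
\[
\bot^*=\lpo,\qquad X^*=\lpo\vee X,\qquad
([f_j]\Phi)^*=\lpo\vee\W_j\,\Phi^*,
\]
and it commutes with $\wedge$, $\vee$, $\imp$, $\mu$ and $\nu$. By induction
on $\Phi$, unfolding each fixed point once, we have
\begin{equation}\label{eq:lpo}
\lpo\imp\Phi^*
\end{equation}
at every position of every stream, whatever the values of the free variables.
So $\Phi^*$ is classically trivial.

Let $u$ be the value of $\lpo$ on $\sigma^v$. No word forces $\G\,\hblue$ at
any position. It follows that $u_n(p)$ holds if and only if $p$ has a red at
some position $\geq n$. Let $\M$ consist of the sequences of opens $a$ with
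$u\leq a$. By~\eqref{eq:lpo}, all translated formulas take their values in
$\M$. For a sequence $a$, define the predicate $a^\flat$ on words by
\[
a^\flat(p)\quad\logequ\quad a_{|p|}(p).
\]

The key observation is that a predicate on positions above $u$ is the same
thing as an arbitrary predicate on the binary tree.

\begin{lemma}\label{lem:iso}
The map $a\mapsto a^\flat$ is an order isomorphism from $\M$ onto the
predicates on words. It sends $u$ to the empty predicate, and $\wedge$,
$\vee$, $\imp$ to the pointwise connectives.
\end{lemma}

\begin{proof}
Let $a\in\M$ and $|p|=n$. Every extension of $p$ either lies in $u_n$, and
hence in $a_n$, or has the form $pB^k$. Since $a_n(pB^kR)$ holds, $a_n(pB^k)$
is equivalent to $a_n(pB^{k+1})$. Therefore, for $q\sqsupseteq p$,
\[
a_n(q)\quad\logequ\quad u_n(q)\vee a^\flat(p).
\]
An open is determined by its words of length at least $n$, so the map reflects
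the order. It clearly preserves it. With any predicate in place of $a^\flat$,
the displayed formula determines an open above $u_n$, so the map is onto.

Finally, $\M$ has least element $u$ and is closed under $\wedge$, $\vee$ and
$\imp$. These are therefore its Heyting operations, and an order isomorphism
preserves them.
\end{proof}

For a predicate $Y$ on $\N$, let $eY\in\M$ be determined by
$(eY)^\flat(p)\logequ Y(h_v(p))$. Then $e\bot=u$, and $e$ commutes with
$\wedge$, $\vee$ and $\imp$. Since $h_v$ is surjective, $eY\leq eZ$ holds if
and only if $Y\leq Z$.

The next lemma makes precise the informal argument of the introduction.

\begin{lemma}\label{lem:modality}
For $1\leq j\leq m$ we have $u\vee\W_j(eY)=e([f_j]Y)$.
\end{lemma}

\begin{proof}
Both sides are in $\M$. So it suffices to compare their $n$-th components at a
word $p$ of length $n$. Let $w=h_v(p)$.

The only word of $p2^k$ outside $u_n$ is $pB^k$. By the definition of joins,
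the left-hand side holds at $p$ if and only if $(\W_j(eY))_n(pB^k)$ for some
$k$. For $l\geq n$, an extension $q$ of $p$ forces
$\first(n,l)\wedge\sigma^v_l=j$ if and only if $q\sqsupseteq pB^{l-n}R$ and
$t(w,l)=j$. Such a $q$ extends $pB^k$ just when $l\geq n+k$. Moreover,
$(eY)_{l+1}(pB^{l-n}R)$ is equivalent to $Y(d(w,l))$. Hence the left-hand side
holds at $p$ if and only if
\[
\exists k.\,\forall l\geq n+k.\ t(w,l)=j\imp Y(d(w,l)).
\]
The numbers $l$ with $t(w,l)=j$ are those of the form $(m+1)i+j$ with
$f_j(w,i)$ defined, and for them $d(w,l)=f_j(w,i)$. So the last condition is
$([f_j]Y)(w)$.
\end{proof}

\subsection{The transfer theorem}

We can now prove our main result. It does not assume that the arithmetical
fixed points exist, but constructs them from the temporal ones.

\begin{theorem}\label{thm:transfer}
Suppose that temporal fixed points exist in $T$ for sequences of opens, on all
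streams produced by transducers. Then the fixed points of modal formulas, and
hence those of $\mu$-arithmetic, exist in $T$. For every closed modal formula
$\Phi$,
\[
\forall v.\quad\Phi(v)\quad\logequ\quad{\Vdash\Phi^*\,\sigma^v}.
\]
If $\Phi$ is implication-free and in $\A_n$, where $n\geq1$, then so is
$\Phi^*$.
\end{theorem}

\begin{proof}
By induction on the subformulas $\Psi(\vec X)$ of a given modal formula, we
construct the operation of $\Psi$ and prove
\begin{equation}\label{eq:transfer}
\val{\Psi^*}(e\vec Y)=e(\Psi(\vec Y)).
\end{equation}
Variables, $\bot$ and the connectives are covered by Lemma~\ref{lem:iso}, and
the modalities by Lemma~\ref{lem:modality}.

For a binder, let $F$ be the operation of its body and $G$ that of the
translated body, the other arguments being fixed. The values of $G$ lie in
$\M$, and the induction hypothesis gives $G(eZ)=e(FZ)$ for all $Z$.

The case of $\mu$: Let $a\in\M$ be the least fixed point of $G$, and put
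\[
Y(w)\quad\logequ\quad\forall p.\ h_v(p)=w\imp a^\flat(p).
\]
For every $Z$ we have $eZ\leq a$ if and only if $Z\leq Y$. In particular
$eY\leq a$. Hence $e(FY)=G(eY)\leq Ga\leq a$, which gives $FY\leq Y$. Now let
$FZ\leq Z$. Then $G(eZ)\leq eZ$, so $eY\leq a\leq eZ$, and so $Y\leq Z$. Thus
$Y$ is the least fixed point of $F$. Taking $Z=Y$ shows that $a=eY$.

The case of $\nu$: Let $a\in\M$ be the greatest fixed point of $G$, and put
\[
Y(w)\quad\logequ\quad\exists p.\ h_v(p)=w\wedge a^\flat(p).
\]
For every $Z$ we have $a\leq eZ$ if and only if $Y\leq Z$. In particular
$a\leq eY$. Hence $a\leq Ga\leq G(eY)=e(FY)$, which gives $Y\leq FY$. Now let
$Z\leq FZ$. Then $eZ\leq G(eZ)$, so $eZ\leq a\leq eY$, and so $Z\leq Y$. Thus
$Y$ is the greatest fixed point of $F$. Taking $Z=Y$ shows that $a=eY$.

By the uniqueness of fixed points, the operations constructed do not depend on
$v$. For closed $\Phi$, evaluating \eqref{eq:transfer} at position $0$ and the
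empty word gives the stated equivalence. The passage to $\mu$-arithmetic is
Lemma~\ref{lem:modal}.

Finally, the translation introduces no implications. The binders of the $\W_j$
can have priority $0$. The formula $\lpo$ is closed, and its binders can have
priorities $1$ and $0$.
\end{proof}

The shades can be removed. Code $B$ by a block of $m+1$ blues, and the shade
$j$ by the block whose only red is at place $j$. The coded stream is again
produced by a transducer. In formulas, replace
\[
\nxt\ \text{ by }\ \nxt^{m+1},\qquad j\ \text{ by }\ \nxt^j\hred,\qquad
\hblue\ \text{ by }\ \textstyle\bigwedge_{j\leq m}\nxt^j\hblue .
\]
The coded operators act separately on each residue class of positions modulo
$m+1$. On the class of $0$ they are the original operators. So, as with the
sections in Lemma~\ref{lem:modal}, their fixed points restrict to the original
fixed points. The coding changes no priorities and adds no implications. Also,
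on every stream of red and blue the coded $\lpo$ is equivalent to $\lpo$, so
\eqref{eq:lpo} remains true. From now on we use
Theorem~\ref{thm:transfer} with two colors only.

\section{Analysis of the consequences}\label{sec:analysis}

The independence results of this section are proved in a classical metatheory.

\subsection{Finitely red at every level}

No bound on alternation suffices constructively. This remains so if the
simpler definition may use arbitrary arithmetic in addition to its fixed
points.

\begin{theorem}\label{thm:hierarchy}
For every $n\geq1$ there are closed temporal formulas $\psi_n$ and $\fin_n$ in
$\A_n$ with the following properties.
\begin{enumerate}[(1)]
\item $\psi_n$ is implication-free.
\item Constructively, $\F\,(\G\,\hblue)\,s\imp\fin_n\,s$ and
$\fin_n\,s\imp\neg\G\,(\F\,\hred)\,s$ for all $s$.
\item Let $\Psi(s)\in\B_n$ be a temporal formula, or any formula of
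$\mu$-arithmetic with atoms $s_t=c$, with no free variables besides $s$. Then
IZF with DC and bar induction proves neither
$\forall s.\,\psi_n\,s\logequ\Psi(s)$ nor
$\forall s.\,\fin_n\,s\logequ\Psi(s)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take the set $S\subseteq\N$ of Theorem~\ref{thm:bradfield}. By
Lemma~\ref{lem:modal}, it is defined by a closed implication-free modal
formula $\Phi\in\A_n$. Put
\[
\psi_n=\Phi^*,\qquad\fin_n=\neg\G\,(\F\,\hred)\wedge\psi_n .
\]
Both are in $\A_n$, and (1) holds, by Theorem~\ref{thm:transfer}. If a stream
is blue from position $k$ on, then inspection of the first $k$ positions
proves $\lpo$. So (2) follows from~\eqref{eq:lpo}.

For (3) we use the topological model over Cantor space. It validates IZF, DC
and bar induction; see \cite{FH,TvD}. By compactness, its truth values are
exactly our opens. A fixed point computed in the model is the least or
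greatest one among sequences of opens, so Section~\ref{sec:generic} applies.

No word forces $\G\,(\F\,\hred)$ on $\sigma^v$, since every word can be
continued by blues. Hence $\psi_n$ and $\fin_n$ have the same value on
$\sigma^v$. If either equivalence held in the model,
Theorem~\ref{thm:transfer} would give
\[
S=\{v\mid{\Vdash\psi_n\,\sigma^v}\}=\{v\mid{\Vdash\Psi(\sigma^v)}\}.
\]
By Lemma~\ref{lem:upper}, the last set is defined by a formula in $\B_n$. This
contradicts the choice of~$S$.
\end{proof}

\subsection{Proof-theoretic strength}

Let $\LS$ be the following one-variable fragment of Kreisel's theory of
lawless binary sequences \cite{Kreisel}. To the language of $\HA$ we add a
single sequence variable $\alpha$, the quantifiers $\forall\alpha$ and
$\exists\alpha$, and atoms $\alpha\in p$, read as ``$\alpha$ begins with the
word $p$''. A formula is \emph{lawlike} if $\alpha$ is not free in it. The
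logic is intuitionistic. The axioms are those of $\HA$, with induction for all
formulas, together with
\[
\alpha\in\nil,\qquad
\alpha\in p\logequ\alpha\in pR\vee\alpha\in pB,\qquad
\neg(\alpha\in pR\wedge\alpha\in pB)
\]
and, for all $A$ and all lawlike $D$,
\[
\begin{array}{ll}
\text{(density)}&\exists\alpha.\ \alpha\in p,\\[.3ex]
\text{(open data)}&A\imp\exists p.\ \alpha\in p\wedge
  (\forall\alpha.\ \alpha\in p\imp A),\\[.3ex]
\text{(fan)}&(\forall\alpha.\,\exists q.\ \alpha\in q\wedge D(q))\imp
  \exists k.\,\forall r\in\nil2^k.\,\exists q\sqsubseteq r.\ D(q).
\end{array}
\]

The theory $\LS+\TF$ has, in addition, all temporal fixed points on the
streams that transducers produce from $\alpha$. That is, for every transducer,
temporal formula $\varphi(\vec X)$ and formulas $\vec A$, there is a formula
expressing that $\varphi(\vec A)$ holds at a given position. The recursive
clauses and the fixed-point axioms are assumed. The theory $\LS+\muW$ adds only
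the predicate $\muW$ on these streams, with its closure and induction axioms,
$\W$ being defined by \eqref{eq:W}. In both theories, all schemata extend to
the new formulas.

The following lemma is the one-variable case of Kreisel's elimination of
lawless sequences.

\begin{lemma}\label{lem:kreisel}
In each of these theories, put
$\val A(p)\logequ\forall\alpha.\,\alpha\in p\imp A$. This is an open, and it
obeys the clauses of Section~\ref{sec:generic} for the connectives and number
quantifiers. We have $\forall\alpha.\,A\imp A'$ if and only if
$\val A\leq\val{A'}$. Every lawlike open is the value of a formula.
\end{lemma}

\begin{proof}
That $\val A$ is an open is immediate, as are the clauses for $\wedge$ and
$\forall$. By density, $\val D(p)\logequ D$ for lawlike $D$, and
$\val{\alpha\in q}(p)\logequ q\sqsubseteq p$. For the remaining clauses only
one direction needs an argument.

Suppose that $\val A(q)$ implies $\val{A'}(q)$ for all $q\sqsupseteq p$. Let
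$\alpha\in p$ satisfy $A$. By open data, $\alpha$ has an initial segment
$q\sqsupseteq p$ with $\val A(q)$. So $\alpha$ satisfies $A'$. This proves the
clause for $\imp$ and, for $p=\nil$, the claim about the order.

Suppose $\val{\exists x.\,A}(p)$. Let $D(q)$ say that $q$ is incomparable with
$p$ or that $\exists x.\,\val A(q)$. By open data, every $\alpha$ has an
initial segment in $D$. The fan axiom now gives $(\bigvee_x\val A)(p)$.
Disjunction is treated in the same way.

It follows from the clauses that a lawlike open $I$ is the value of
$\exists q.\,\alpha\in q\wedge I(q)$.
\end{proof}

Let $\IDacc$ be $\HA$ with a predicate $\acc_\succ$ for each primitive
recursive $\succ$, together with its closure axiom and induction schema. The
proof-theoretic ordinal of this theory is the Bachmann--Howard ordinal
\cite{BFPS}.

Lawless sequences alone add no strength, and classically neither do temporal
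fixed points. Their combination is very strong.

\begin{theorem}\label{thm:strength}
The theories in each of the following pairs prove the same sentences of
first-order arithmetic:
\begin{enumerate}[(1)]
\item $\LS$ and $\HA$ (Kreisel);
\item $\LS+\muW$ and $\IDacc$;
\item $\LS+\TF$ and $\muHA$.
\end{enumerate}
In particular, $\LS+\TF$ and $\PCA$ prove the same $\Pi^0_2$ sentences.
\end{theorem}

\begin{proof}
Lower bounds: Let $T$ be the lawlike part of the theory on the left. By
Lemma~\ref{lem:kreisel}, the fixed points that this theory postulates exist in
$T$ for sequences of opens. In case (2), accessibility predicates exist in $T$
by Corollary~\ref{cor:acc}. In case (3), all fixed points of $\mu$-arithmetic
exist in $T$ by Theorem~\ref{thm:transfer}.

Upper bounds: In the theory on the right we define $\val A$ by recursion on
$A$, using the clauses of Section~\ref{sec:generic} and
\[
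\val{\alpha\in q}(p)\logequ q\sqsubseteq p,\qquad
\val{\forall\alpha.\,A}(p)\logequ\val A(\nil),\qquad
\val{\exists\alpha.\,A}(p)\logequ\exists q.\,\val A(q).
\]
The value of a lawlike formula does not depend on $p$. On such values, the
connectives and number quantifiers have their ordinary meaning. Hence an
arithmetical sentence is equivalent to its being forced, and the rules for
$\forall\alpha$ and $\exists\alpha$ are sound. The axioms on initial segments
and density are plainly forced. If $p$ forces $A$, then $p$ itself witnesses
the conclusion of open data. Forcing the premise of the fan axiom amounts to
forcing its conclusion, by the definition of joins. This proves (1). Together
with Lemma~\ref{lem:upper}, it proves (3).

For (2) we must define the value of $\muW$ in $\IDacc$. Put
$(n,p)\succ(l+1,q)$ if $q\sqsupseteq p$ and $q$ forces $\first(n,l)$. A
parameter of the transducer is carried along as a further, constant
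coordinate. This relation is primitive recursive. Let $a_n(p)$ mean
$\acc_\succ(n,p)$. Then $a$ is the least predicate closed under the right-hand
side of \eqref{eq:Wforce}, so we need only check that each $a_n$ is an open.

The successors of $(n,pR)$ and $(n,pB)$ are successors of $(n,p)$. So $a_n(p)$
implies $a_n(pR)$ and $a_n(pB)$. Conversely, we show by induction on the
accessibility of $(n,pR)$ that $a_n(pB)$ implies $a_n(p)$. Let
$(n,p)\succ(l+1,q)$. If $q\neq p$, then $(l+1,q)$ is a successor of $(n,pR)$
or of $(n,pB)$, and is accessible. If $q=p$, then $(n,pR)\succ(l+1,pR)$ and
$(n,pB)\succ(l+1,pB)$, and the induction hypothesis applies. The induction
axiom for $\muW$ is forced as in Lemma~\ref{lem:upper}.

The last assertion follows from Theorem~\ref{thm:moellerfeld}.
\end{proof}

\subsection{The closure ordinal}

In CZF, the operator $\W$ takes sets of streams to sets of streams, by
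\eqref{eq:W} and bounded separation. Its stages are defined by
$\in$-recursion:
\[
\W^{b}=\W(\W^{\in b}),\qquad\W^{\in b}=\bigcup_{c\in b}\W^c .
\]
The union of all stages is the least class closed under $\W$, that is, $\muW$
\cite{AR}. An ordinal $b$ is a \emph{closure ordinal} if
$\W^b\subseteq\W^{\in b}$. For $b=\omega$ this is the statement shown to be
equivalent to LPO in \cite[Section 3.8]{BNU}.

If $b$ is a closure ordinal, then $\muW=\W^{\in b}$ is a set. Conversely, if
$\muW$ is a set, then Collection yields a closure ordinal. So a closure ordinal
exists in IZF, by full separation. One also exists in CZF with the regular
extension axiom, where all set-sized inductive definitions generate sets
\cite{AR}. Some such additional principle is needed.

\begin{theorem}\label{thm:closure}
$\mathrm{CZF}+\mathrm{DC}$ does not prove that $\muW$ is a set. Hence the
existence of a closure ordinal of $\W$ is independent of
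$\mathrm{CZF}+\mathrm{DC}$.
\end{theorem}

\begin{proof}
Write $T$ for $\mathrm{CZF}+\mathrm{DC}$, and suppose that $T$ proves that
$\muW$ is a set. Forcing over formal Cantor space is sound for CZF, provably
in CZF, and the values of bounded formulas are sets \cite{Gambino,BM}. It also
preserves DC, because covers are refined by finite partitions, along which
witnesses can be glued. So $T$ proves that it is forced that $\muW$ is a set.

We argue in $T$. Let $\succ$ be primitive recursive, so that $\acc_\succ$ is
an inductively defined class. Let $s^v$ be as in Section~\ref{sec:acc}. We
claim that
\begin{equation}\label{eq:czf}
\acc_\succ(v)\quad\logequ\quad{\Vdash\muW\,s^v}.
\end{equation}

($\imp$): The class $\muW$ is forced to be closed under $\W$. So
Lemma~\ref{lem:acc}(1) applies to $a_n=\val{\muW\,(s^v|_n)}$.

($\Leftarrow$): Let $U$ be the class given by Lemma~\ref{lem:acc}(2) for
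$Y=\acc_\succ$. We show by induction on the name $b$ that
$\val{s^v|_n\in\W^b}\leq U$ for all $n$. Put
$a_n=\val{\exists c\in b.\ s^v|_n\in\W^c}$. This is a join over the immediate
subnames of $b$, so $a\leq U$ by the induction hypothesis. Hence
$\val{s^v|_n\in\W^b}=(\W a)_n\leq(\W U)_n\leq U$. Taking the join over all
$b$, we see that $\Vdash\muW\,s^v$ implies $U(\nil)$, and hence
$\acc_\succ(v)$.

By our supposition it is forced that $\{v\in\N\mid\muW\,s^v\}$ is a set. So
there are a number $k$ and names $Z_q$, one for each word $q$ of length $k$,
such that $q$ forces $Z_q$ to be this set. By \eqref{eq:czf},
$\acc_\succ(v)$ holds if and only if every $q$ of length $k$ forces
$v\in Z_q$. Therefore $\acc_\succ$ is a set.

This is too much for $T$. Accessibility for a $\Sigma^0_1$ relation reduces to
the primitive recursive case, by pairing each node with a witness for the step
that leads to it. A number belongs to the class $\mathcal O_1$ of recursive
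tree ordinals if and only if it is accessible for the $\Sigma^0_1$ relation of
immediate subtree and all numbers reachable from it are well-formed codes. The
second condition is arithmetical, so $\mathcal O_1$ is a set. Then each rule
for the next tree class $\mathcal O_2$ has a set of premises. So
$\mathcal O_2$ exists as a class, with induction for all formulas \cite{AR}.
Thus $T$ interprets $\mathrm{ID}^i_2(\mathcal O)$, leaving arithmetic
unchanged.

The theory $\mathrm{ID}^i_2(\mathcal O)$ has the strength of $\mathrm{ID}_2$
and proves the consistency of $\mathrm{ID}_1$ \cite{BFPS}. But $T$ is
equiconsistent with $\mathrm{ID}_1$, provably in arithmetic
\cite{GR,RathjenLPO}. So $T$ proves its own consistency, contrary to G\"odel's
second incompleteness theorem.
\end{proof}

\subsection{No definition by functions}

Of the six notions in \cite{BNU}, $\muW$ is the only one that is not also
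given there in terms of numbers and functions. We show that it cannot be. By
\emph{finite-type arithmetic} we mean the language with quantifiers over all
types built from $\N$ by products and function spaces. Let HAH be
intuitionistic higher-order arithmetic, the internal logic of toposes with
natural numbers. In HAH, $\muW$ is defined by quantification over predicates.

\begin{theorem}\label{thm:noview}
Let $\varphi(s,y)$ be a formula of finite-type arithmetic, where $y$ has any
finite type. Then $\mathrm{HAH}+\mathrm{DC}+\mathrm{MP}$ does not prove
$\exists y.\,\forall s.\ \muW\,s\logequ\varphi(s,y)$.
\end{theorem}

\begin{proof}
We construct a topos $\mathcal E$ of sheaves inside the effective topos
$\mathit{Eff}$, which satisfies DC and MP \cite{vanOosten}. In order to retain
MP, we modify the site by Joyal's doubling construction; cf.\ \cite{BM}.

\emph{The site.}
Let $Q$ be the countable set of streams $pB^\infty$, whose members we call
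\emph{points}. A \emph{condition} is a word or a point. Below a word $p$ lie
the words and the points that extend $p$. Below a point lies only that point.
A sieve covers a point if it contains it. A sieve on a word $p$ covers $p$ if
every point that extends $p$ extends some word in the sieve. These covers are
stable under restriction and have local character. Let $\mathcal E$ be the
topos of sheaves.

Forcing at a point is truth in $\mathit{Eff}$. The natural numbers over a word
$p$ are the locally constant functions from the points extending $p$ to $\N$.
The generic stream has the value $x$ at the point $x$. For a stream produced
by a transducer, a word forces $s_n=c$ under the same condition as before.

\emph{Markov's Principle.}
Suppose that a word $p$ forces that $s$ is not all blue. Then $s$ is not all
blue at any point $x$ extending $p$. By MP in $\mathit{Eff}$, some $s_n$ is red
at $x$. By local constancy, this is forced by a prefix of $x$. So $p$ forces
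$\F\,\hred\,s$. At points, MP is inherited directly.

\emph{Dependent choice.}
Suppose that a word $p$ forces an existential statement. Enumerate the points
extending $p$ as $x_0,x_1,\ldots$. By countable choice, pick prefixes
$q_i\sqsupseteq p$ of $x_i$ and witnesses over $q_i$. We may assume that the
lengths $|q_i|$ strictly increase. Discard each $q_i$ that extends an earlier
one. The remaining words cover $p$, and no two have a common lower bound. So
the witnesses glue to a single witness over $p$. With this property, DC in
$\mathit{Eff}$ yields DC in $\mathcal E$.

\emph{Accessibility.}
A point below $p$ that forces $\first(n,l)$ lies below a word
$q\sqsupseteq p$ that does so too. Hence \eqref{eq:Wforce} remains correct at
words, and Lemma~\ref{lem:acc}(1) holds with the same proof. For
Lemma~\ref{lem:acc}(2), use the sieve $U\cup Q$. It is closed under covers.
Indeed, suppose that it covers $p$, and let $r\sqsupseteq p$. Some prefix of
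$rB^\infty$ is in $U$, so $Y(h_v(rB^k))$ for large $k$, that is, $Y(h_v(r))$.
The inclusion $\W(U\cup Q)\leq U\cup Q$ is trivial at points and is proved as
before at words. So the equivalence \eqref{eq:czf} holds in $\mathit{Eff}$ for
forcing over this site.

Choose $\succ$ primitive recursive such that its classical well-founded part
$S$ is $\Pi^1_1$-complete. Then $\acc_\succ(v)$ has a realizer if and only if
$v\in S$. For one direction, the $\neg\neg$-stable predicate corresponding to
$S$ is progressive in $\mathit{Eff}$. For the other, the recursion theorem
gives an index $\rho$ such that $\rho\cdot v$ applies a realizer of
progressiveness to $w\mapsto\rho\cdot w$. By induction along $\succ$,
$\rho\cdot v$ realizes $\acc_\succ(v)$ for all $v\in S$.

\emph{Finite types.}
Call an object of $\mathit{Eff}$ \emph{arithmetical} if it is given by an
arithmetical partial equivalence relation on $\N$. Maps between such objects
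are tracked by partial recursive functions. Hence every first-order formula
about such objects and maps has an arithmetical realizability relation. The
arithmetical objects are closed under finite limits, finite sums and dependent
products. They are also closed under first-order definable subobjects, since
we can pair a code of an element with a realizer of the defining formula.

The conditions form an arithmetical object, and so do the sections of the sheaf
of natural numbers. The sections of a function sheaf over a condition $z$ are
the families of functions, indexed by the conditions below $z$, that commute
with restriction. By induction, the sections of every finite type of
$\mathcal E$ form an arithmetical object. The forcing clauses are first-order
in conditions and sections. Hence $\Vdash\varphi(s^v,y)$ is a first-order
formula $\theta(v,y)$ about arithmetical objects.

\emph{Conclusion.}
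Suppose that the sentence of the theorem holds in $\mathcal E$. Gluing
witnesses and using \eqref{eq:czf}, we find that
$\exists y.\,\forall v.\ \acc_\succ(v)\logequ\theta(v,y)$ holds in
$\mathit{Eff}$. A realizer of it supplies a particular $y$. Then $S$ is the set
of $v$ for which $\theta(v,y)$ has a realizer. So $S$ is arithmetical, a
contradiction.
\end{proof}

Streamlessness of the red positions is expressed by a formula of finite-type
arithmetic, and it follows from $\muW$ \cite[Sections 3.4 and 4]{BNU}. We
therefore obtain:

\begin{corollary}\label{cor:streamless}
$\mathrm{HAH}+\mathrm{DC}+\mathrm{MP}$ does not prove that every stream whose
red positions are streamless is almost always blue.
\end{corollary}

\section{Related work: finiteness and fixed-point hierarchies}
\label{sec:related}

\paragraph{Finiteness.}
It was shown in \cite{BNU} that $\muW$ is an instance of accessibility, for a
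relation in which each node has at most one successor.
Corollary~\ref{cor:acc} is a converse. Its closest precursor is Veldman's work
on almost-finite sets \cite{VeldmanFine,VeldmanProj}. Using Brouwer's axioms
and closed sets of increasing Cantor--Bendixson rank, he obtains a transfinite
hierarchy of notions of finiteness. The idea of coding well-founded trees by
sets of finitely red streams is present there. Our hierarchy is a different
one, measured by alternation. Bezem, Coquand, Nakata and Parmann \cite{BCNP}
separated streamless from Noetherian sets in general by realizability.
Theorem~\ref{thm:noview} concerns decidable subsets of $\N$, and it excludes
every finite-type definition at once.

\paragraph{Fixed points.}
The classical hierarchy theorems for arithmetic and for trees are due to
Lubarsky, Bradfield and Arnold \cite{Lubarsky,Bradfield,AN}. Lemma~\ref{lem:modal}
follows Bradfield in viewing arithmetic as a transition system. Santocanale
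\cite{Santocanale} proved strictness for lattices without distributivity. In
Heyting algebras without $\nxt$, fixed points can be eliminated by a theorem of
Ruitenburg \cite{Ruitenburg}. So the strictness in
Theorem~\ref{thm:hierarchy} needs both intuitionistic logic and time. Lichter
and Smolka \cite{LSm} analyzed the classical principles behind B\"uchi's
theory. Pradic and Price \cite{PP} study nested fixed points in the related
setting of containers and Weihrauch problems.

\paragraph{Methods.}
The use of a generic stream goes back to Beth and Kreisel
\cite{Kreisel,TvD}. Disjoining $\lpo$ to the atoms is a form of Friedman's
translation \cite{Friedman}. What makes it work here is that the disjoined
formula varies with the position. The final step of
Theorem~\ref{thm:closure} is modeled on Rathjen's proof that bar induction
strengthens CZF \cite{RathjenBI}. A related result is that CZF does not prove
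formal Baire space to be presentable \cite{BM}. In contrast to the inductive
definitions in those results, $\muW$ classically defines a countable,
arithmetical set.

\section{Conclusion}\label{sec:conclusion}

The table collects what temporal definitions express on a generic stream.
\[
\begin{array}{l|l|l}
\text{on streams}&\text{in arithmetic}&\text{strength over }\LS\\\hline
\rule{0pt}{2.6ex}\lpo\vee\W_jX&X\text{ at almost all successors}&\HA\\
\muW&\text{accessibility}&\IDacc\\
\text{all temporal formulas}&\text{all of $\mu$-arithmetic}&\PCA
\end{array}
\]
For implication-free formulas, the last row holds level by level, for each
class $\A_n$ with $n\geq1$.

Three questions remain. The lower bound $\PCA$ uses fixed points that are
positive but not strictly positive, and we have not determined the strength of
the implication-free fragment over $\LS$. The formulas $\fin_n$ contain one
negation, and we do not know whether the implication-free definitions of
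``finitely red'' already need unbounded alternation. Finally,
Theorem~\ref{thm:hierarchy} is an unprovability result. We leave open whether
Brouwer's axioms refute the equivalences outright, as they do for the Borel
hierarchy \cite{VeldmanFine}.

\end{document}
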